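\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\db}{\bar\partial_B}
\newcommand{\dd}{{\rm d}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{A Sharp Boundary Condition for the Basic Dolbeault Decomposition on Foliated Manifolds}
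\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Hermitian foliation on a compact manifold with basic boundary, we give a necessary and sufficient condition for Morrey's estimate on basic forms. The condition concerns only the boundary points at which the leaf closure is complex tangential, and it combines the Levi form with an isotropy representation. It yields the basic Dolbeault decomposition, which Ji and Yao proved under H\"ormander's condition $Z_r$, and it can hold when $Z_r$ fails at every boundary point. If the Levi form is nondegenerate at the relevant points, the condition is also necessary for the decomposition. No assumption is made on orientations or on the mean curvature.
\end{abstract}

\section{Introduction}
The Hodge theory of basic forms on a closed manifold is well understood. El Kacimi-Alaoui and Hector \cite{EH} derived the decomposition theorem for Riemannian foliations from Molino's structure theory \cite{Mo}. Kamber and Tondeur \cite{KT} gave another proof when the mean curvature form is basic, and this restriction was removed in \cite{AL} and \cite{PR}. The basic Dolbeault decomposition for Hermitian foliations is due to El Kacimi-Alaoui \cite{EK}.

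Ji and Yao \cite{JY} extended both decompositions to compact manifolds with basic boundary, assuming orientability, transverse orientability and basic mean curvature. In the Hermitian case they also require Morrey's basic estimate for all transverse forms satisfying the boundary condition, whether basic or not. They show that this requirement is equivalent to H\"ormander's condition $Z_r$ at every boundary point \cite[Theorems 3.2.2 and 3.3.1]{JY}.

Results on compact group actions suggest that basic forms need less. Invariance gives ellipticity along the orbits, a principle which goes back to Atiyah \cite{At}; see \cite{BLTW} for contact manifolds. Hsiao, Ma and Marinescu \cite{HMM} proved subelliptic estimates and closed range for the invariant Kohn Laplacian with a hypothesis on the Levi form only near the zero level of the moment map; see also \cite{HH,HHMM}. The work closest to ours is that of Hsiao, Huang, Li and Shao \cite{HHLS} on the invariant $\bar\partial$-Neumann problem. They assume that this level is regular, that the action on it is free, and that the Levi form is definite near it. Equivariant Szeg\H{o} kernels near a singular level are studied in the K\"ahler setting by Galasso \cite{Ga}. For classical pseudodifferential operators, Baldare, C\^ome and Nistor \cite{BCN} showed that isotropy representations enter the Fredholm criterion on invariant sections. Their criterion is one of ellipticity and does not treat a loss of derivatives.

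In this paper we determine exactly when the basic estimate holds for basic forms. The Levi form may be indefinite or degenerate, and the leaf closures may be singular.

Let $\overline M=\{\rho\le0\}$ be a compact domain in a foliated manifold $(M',\mathcal F)$, where $\rho$ is smooth and basic and $\dd\rho\ne0$ on $\partial M$. We fix an arbitrary bundle-like metric. Suppose that $\mathcal F$ is Hermitian of complex codimension $q$, with normal bundle $(Q,J)$. To a point $x\in\partial M$ we attach the following objects.
\begin{itemize}
\item The complex tangent space $E_x=\ker\dd\rho\cap J\ker\dd\rho\subset Q_x$. It is the sum $E_+\oplus E_-\oplus E_0$ of the positive, negative and null eigenspaces of the Levi form, of complex dimensions $q_+,q_-,q_0$.
\item The image $V_x\subset Q_x$ of the tangent space to the closure of the leaf through $x$.
\item The compact group $K_x\subset U(Q_x)$ of all limits of linear holonomy maps $Q_x\to Q_{x_j}$ along leafwise paths from $x$ to points $x_j\to x$.
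\end{itemize}
We put
\[
\Sigma=\{x\in\partial M: V_x\subset E_x\}.
\]
For $x\in\Sigma$, let $A_x$ be the complex vector space of real linear maps $E_x\to\C$ which are complex linear on $E_+$, antilinear on $E_-$ and zero on $V_x$. Let
\[
\Phi_x^{r',r}=\textstyle\bigwedge^{r',0}Q_x^*\otimes\bigwedge^{0,q_-}E_-^*\otimes\bigwedge^{0,r-q_-}E_0^*\ \subset\ \bigwedge^{r',r}Q_x^*.
\]
Both spaces are representations of $K_x$.

\begin{definition}\label{def}
The condition $Z^B_{r',r}$ holds at $x\in\partial M$ if either $x\notin\Sigma$, or
\begin{equation}\label{cond}
\big(\Sym^kA_x\otimes\Phi_x^{r',r}\big)^{K_x}=0\qquad\text{for all }k\ge0 .
\end{equation}
\end{definition}

Recall that $Z_r$ means $q_+\ge q-r$ or $q_-\ge r+1$. This says precisely that $\Phi_x^{r',r}=0$. Hence $Z_r$ along $\Sigma$ implies $Z^B_{r',r}$ everywhere, and the two are equivalent if $K_x$ is trivial for all $x\in\Sigma$.

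We write $\vartheta_B$ for the formal adjoint of $\db$, and $\cD_B^{r',r}$ for the smooth basic forms in $\Dom\db^*$. Let $\Box_B$ be the basic $\bar\partial$-Neumann Laplacian on $(r',r)$-forms, $\cH_B^{r',r}$ its kernel, and $H^{r',r}_{B,s}$ the Sobolev spaces of basic forms. Our main result is the following.

\begin{ithm}[$=$ Theorems \ref{dolb}, \ref{char}]\label{I1}
For $0\le r',r\le q$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $Z^B_{r',r}$ holds at every point of $\partial M$;
\item[\rm(ii)] $\int_{\partial M}|u|^2\lesssim\|\db u\|^2+\|\vartheta_Bu\|^2+\|u\|^2$ for all $u\in\cD_B^{r',r}$;
\item[\rm(iii)] $\Dom\Box_B\subset H_{B,1}^{r',r}$.
\end{enumerate}
When they hold, $\cH_B^{r',r}$ is finite-dimensional and there are orthogonal decompositions
\begin{align}
H_{B,0}^{r',r}&=\db\vartheta_B\Dom\Box_B\oplus\vartheta_B\db\Dom\Box_B\oplus\cH_B^{r',r},\label{dec1}\\
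\Omega_B^{r',r}(\overline M)&=\db\Omega_B^{r',r-1}(\overline M)\oplus\vartheta_B\cD_B^{r',r+1}\oplus\cH_B^{r',r}.\label{dec2}
\end{align}
The Neumann operator gains one derivative, and it gains two if $\Sigma=\emptyset$.
\end{ithm}

For a nondegenerate Levi form, no weaker hypothesis gives the decomposition.

\begin{ithm}[$=$ Theorem \ref{conv}]\label{I2}
Suppose that the Levi form is nondegenerate at every point of $\Sigma$. Then \eqref{dec1} holds with $\dim\cH_B^{r',r}<\infty$ if and only if $Z^B_{r',r}$ holds on $\partial M$.
\end{ithm}

In Example \ref{ex}, $Z_r$ fails at every boundary point and the decomposition holds nevertheless. There its validity can depend on $r'$, so that it cannot be read off from the Levi form and $\Sigma$ alone.

The analytic preparation also removes the auxiliary hypotheses from the Riemannian theorem \cite[Theorem 2.3.3]{JY}. This part uses standard methods only.

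\begin{ithm}[$=$ Theorem \ref{derham}]
The basic de Rham--Hodge decomposition holds for every Riemannian foliation on a compact manifold with basic boundary and every bundle-like metric.
\end{ithm}

The paper is organized as follows. In Chapter 2 we pass to Molino's basic manifold, as in \cite{EH,EK}, and carry out the argument of Kohn and Nirenberg \cite{KN} with operators that preserve basic forms. This is needed because our estimate may be false for other forms. Chapter 3 concerns Hermitian foliations. Its first two sections transfer the Bochner formula to a slice through a leaf closure, and the third deduces the decomposition from the basic estimate. The fourth contains the main step: after an equivariant change of coordinates, the part of the energy not controlled by the Levi form dominates a harmonic oscillator, and \eqref{cond} says that this oscillator has no invariant ground state. The last section gives the converse theorem and the examples.

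Throughout, $a\lesssim b$ and $a=O(b)$ mean $|a|\le Cb$ with $C$ independent of the forms considered. We write $\|\cdot\|_s$ for Sobolev norms and $\|\cdot\|=\|\cdot\|_0$. Integrals are taken with respect to densities, and cut-off functions are real.

\section{Riemannian Foliations}
\subsection{Preliminaries of Riemannian foliations}
In this section we describe basic forms as equivariant maps on a manifold with a compact group action. Let $\mathcal F$ be a Riemannian foliation of codimension $q$. We may assume that $M$ is connected.

Near $\partial M$ the signed distance to $\partial M$ is pulled back from the local quotients, so it is basic. We arrange that $\rho$ coincides with it there. The flow of $\nu=\operatorname{grad}\rho$ gives a foliated collar in which the transverse metric is $\dd\rho^2+g_\rho$. Make $g_\rho$ independent of $\rho$ near a small value $\epsilon>0$, and double $\{\rho\le\epsilon\}$. This embeds a neighbourhood of $\overline M$, with its transverse metric, in a closed manifold with a Riemannian foliation.

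Molino's theorem \cite{Mo} now applies: on the bundle $P$ of orthonormal frames of $Q$, the leaf closures of the lifted foliation are the fibres of an $O(q)$-equivariant fibre bundle $\beta:P\to W$ over a closed manifold. A reduction of $P$ to a closed subgroup $K$, defined by basic tensors over a set $\{a<\rho<b\}$, is a union of fibres of $\beta$. Its image is therefore a submanifold with a $K$-action. We keep the letters $P,W$ for such reductions, and put $W^-=W\cap\{\rho\le0\}$. The $K$-orbits in $W$ correspond to the leaf closures of $\mathcal F$.

Taking components in a frame identifies basic forms on $\overline M$ with $K$-equivariant maps from $W^-$ to a fixed exterior algebra. The Riemannian density times Haar measure pushes forward to a smooth positive invariant density on $W$, which gives the same $L^2$ norm. The Sobolev norms of a basic form on $\overline M$, on $W^-$, and on the local quotients of a finite atlas are equivalent, since these spaces are related by submersions. By averaging over $K$, the completion $H^r_{B,s}$ of $\Omega_B^r(\overline M)$ is the space of all equivariant $H^s$ maps. Invariant partitions of unity on $W$ give basic ones on $\overline M$.

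The $\mathfrak k$-component of the transverse Levi-Civita connection is a holonomy invariant connection on $P$. Its standard horizontal fields act on basic functions on $P$, and so define vector fields $Y_e$ on $W$, linear in $e\in\R^q$. They satisfy $k_*Y_e=Y_{ke}$, and together with the generators of $K$ they span $TW$. On equivariant maps the generators act as operators of order zero.

Up to terms of order zero, $\dd_B=\sum e^j\wedge Y_{e_j}$. The formal adjoint on $W$ of this invariant operator is again invariant. Thus $\dd_B$ has a formal adjoint $\delta_B$ on basic forms, whatever the mean curvature. On a local quotient $\delta_B$ differs from the usual codifferential by a smooth term of order zero, so $D=\dd_B+\delta_B$ is elliptic there.

Over the collar we always use the frames which have $\nu$ as a prescribed member. Then $Y_\nu$ is invariant, and its flow gives $W^-=W_0\times(-\epsilon,0]$, with $W_0$ closed and $Y_\nu=\partial_\rho$. We have
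\begin{equation}\label{collar}
\dd_B=\mathsf n\,\partial_\rho+B,\qquad \delta_B=-\mathsf n^*\partial_\rho+B',\qquad(\mathsf n-\mathsf n^*)^2=-c,
\end{equation}
where $\mathsf n$ is a \emph{constant} matrix, $c>0$, and $B,B'$ are tangential operators of first order. Green's formula reads
\begin{equation}\label{green}
(\dd_Bu,v)=(u,\delta_Bv)+\int_{\partial M}\langle u,\mathsf n^*v\rangle .
\end{equation}
Choose an invariant metric on $W_0$, and set $\Lambda=(1+\Delta_{W_0})^{1/2}$ and $\tn u_s=\|\Lambda^su\|$. Functions of $\Lambda$ act componentwise. They preserve both equivariance and the boundary condition $\mathsf n^*u=0$. When using them we may suppose that the density on the collar is the product density. Indeed, this is achieved by conjugating with a positive invariant function, which changes \eqref{collar} only by terms of order zero.

We also write $\dd_B$ for the closure in $H_{B,0}$ of $\dd_B|_{\Omega_B(\overline M)}$, and we put
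\[
\cD_B^r=\{u\in\Omega_B^r(\overline M):\mathsf n^*u=0\text{ on }\partial M\},\qquad G_B(u)=\|Du\|^2+\|u\|^2 .
\]
If $u$ and $Du$ are in $L^2$, then \eqref{collar} shows that $\partial_\rho u$ is square integrable with values in $H^{-1}(W_0)$. Hence $u$ has a trace in $H^{-1}(W_0)$, and \eqref{green} remains valid when the other form is smooth.

\begin{lemma}\label{dens}
For $u\in H^r_{B,0}$ the following are equivalent:
{\rm(a)} $u\in\Dom\dd_B\cap\Dom\dd_B^*$;
{\rm(b)} $Du\in L^2$ and $\mathsf n^*u=0$ on the boundary;
{\rm(c)} $u$ is a $G_B$-limit of elements of $\cD_B^r$.
\end{lemma}
\begin{proof}
By \eqref{green}, (c) implies (a). An equivariant distribution which annihilates all equivariant test maps is zero. Applying this first in the interior and then, by \eqref{green}, on $W_0$, we see that (a) implies (b).

Assume (b), which is preserved by basic cut-offs. If $u$ is supported in the interior, then $u\in H^1$ by ellipticity. If $u$ is supported in the collar, then $(1+\varepsilon\Lambda)^{-1}u$ satisfies (b) and lies in $H^1$ by \eqref{collar}. It tends to $u$ in the $G_B$-norm by Friedrichs' lemma, since only $B$ and $B'$ contribute to the commutator with $D$. Finally, an $H^1$ map whose trace lies in the fixed subspace $\ker\mathsf n^*$ is an $H^1$-limit of smooth maps with the same property. Averaging them over $K$ gives (c).
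\end{proof}

Denote this space by $\tilde\cD_B^r$, and let $\Delta_B=\dd_B\dd_B^*+\dd_B^*\dd_B$ on its natural domain. By the lemma, $\Delta_B+{\rm Id}$ is the Friedrichs operator of $G_B$ on $\cD_B^r$, which is the operator used in \cite{JY}.

\subsection{The basic de Rham--Hodge decomposition}
The aim of this section is the following theorem. We prove the regularity behind it in a form which also covers the subelliptic case.

\begin{thm}\label{derham}
For any bundle-like metric and $0\le r\le q$, the space $\cH_B^r=\ker\Delta_B$ is finite-dimensional and isomorphic to the $r$-th cohomology of $\Omega_B^\cdot(\overline M)$. There are orthogonal decompositions
\begin{align*}
H_{B,0}^r&=\dd_B\delta_B\Dom\Delta_B\oplus\delta_B\dd_B\Dom\Delta_B\oplus\cH_B^r,\\
\Omega_B^r(\overline M)&=\dd_B\Omega_B^{r-1}(\overline M)\oplus\delta_B\cD_B^{r+1}\oplus\cH_B^r .
\end{align*}
\end{thm}

\begin{prop}\label{reg}
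Let $\gamma\in\{\frac12,1\}$ and $U=U_0\times(-\delta,0]$, with $U_0\subset W_0$ open and invariant. Assume that
\begin{equation}\label{sub}
\tn v_\gamma^2\lesssim G_B(v)\qquad\text{for all }v\in\cD_B^r\text{ supported in }U.
\end{equation}
{\rm(1)} Let $\chi,\chi_1\in C_c^\infty(U)$ be invariant, with $\chi_1=1$ near $\operatorname{supp}\chi$. For $s=\gamma,2\gamma,\dots$ and $u\in\Dom\Delta_B$ of degree $r$,
\begin{equation}\label{loc}
\tn{\chi u}_{s+\gamma}+\tn{\chi Du}_s\lesssim\tn{\chi_1\Delta_Bu}_{s-\gamma}+\|\Delta_Bu\|+\|u\|.
\end{equation}
{\rm(2)} If $U_0=W_0$, then $\|u\|_{k+2\gamma}\lesssim\|\Delta_Bu\|_k+\|u\|$ for such $u$ and all integers $k\ge0$, and the conclusions of Theorem \ref{derham} hold in degree $r$.

In both estimates the left side is finite whenever the right side is.
\end{prop}
\begin{proof}
(1) By Lemma \ref{dens}, \eqref{sub} extends to the elements of $\tilde\cD_B^r$ with compact support in $U$. It bounds the left side of \eqref{loc} for $s=0$ by $\|\Delta_Bu\|+\|u\|$. Let $\chi_2$ be an invariant cut-off between $\chi$ and $\chi_1$. By induction, it suffices to bound the left side of \eqref{loc} by
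\[
\mathsf R=\tn{\chi\Delta_Bu}_{s-\gamma}+\tn{\chi_2u}_s+\tn{\chi_2Du}_{s-\gamma}.
\]
Put $v=\chi u$. For $\varphi\in\tilde\cD_B^r$ we have
\begin{equation}\label{weak}
(Dv,D\varphi)=(f,\varphi)+(g,D\varphi),\qquad f=\chi\Delta_Bu-[D,\chi]^*Du,\quad g=[D,\chi]u,
\end{equation}
and $\tn f_{s-\gamma}+\tn g_s+\tn v_s+\tn{Dv}_{s-1}\lesssim\mathsf R$.

Choose an invariant $\chi'\in C_c^\infty(U_0)$ equal to $1$ near the projection of $\operatorname{supp}\chi$. For $0<\varepsilon\le1$ let
\[
A=\chi'\Lambda^s(1+\varepsilon\Lambda)^{-s-1}\chi'.
\]
These scalar self-adjoint operators preserve $\tilde\cD_B^r$ by Lemma \ref{dens}(b), and they form a bounded family of tangential pseudodifferential operators of order $s$. By \eqref{collar}, $A'=[D,A]$ and $[A',A]$ are bounded families of tangential operators of orders $s$ and $2s-1$. From $DA^2=A(DA+A')+[A',A]$ and $AD=DA-A'$ we get
\[
\|DAv\|^2=\operatorname{Re}(Dv,DA^2v)+\|A'v\|^2-\operatorname{Re}(Dv,[A',A]v).
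\]
The last two terms are $O(\mathsf R^2)$. By \eqref{weak} with $\varphi=A^2v$, the first is $O\big(\mathsf R(\tn{Av}_\gamma+\|DAv\|+\mathsf R)\big)$. Applying \eqref{sub} to $Av$ and absorbing, we find $\tn{Av}_\gamma+\|ADv\|\lesssim\mathsf R$ uniformly in $\varepsilon$. Let $\varepsilon\to0$. Since $\Lambda^s$ is pseudolocal and $\chi Du=Dv-g$, this proves (1).

(2) Take $s=k+\gamma$. Near the boundary $u$ has $k+2\gamma$ tangential derivatives in $L^2$, and by \eqref{collar} $\partial_\rho u$ has $k+2\gamma-1$. The operator $D^2+c\,\partial_\rho^2$ contains at most one normal derivative. Hence the equation $D^2u=\Delta_Bu$ gives the remaining derivatives, by induction on the number of normal ones. In the interior we use ellipticity on local quotients. This proves the estimate.

By Rellich's lemma $\Delta_B$ has compact resolvent, hence closed range and a finite-dimensional kernel, which consists of smooth forms. Let $P_B$ be the projection onto the kernel, and let $N_B$ be zero on the kernel and the inverse of $\Delta_B$ on its complement. Then
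\[
f=\dd_B\dd_B^*N_Bf+\dd_B^*\dd_BN_Bf+P_Bf,
\]
and the terms are orthogonal because $\dd_B^2=0$. If $f$ is smooth, so is $N_Bf$, and $\dd_BN_Bf\in\cD_B^{r+1}$. If $f$ is closed, the middle term vanishes. All the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{derham}]
Gaffney's inequality $\|v\|_1^2\lesssim\|\dd v\|^2+\|\delta v\|^2+\|v\|^2$ holds for forms with vanishing normal part on a compact Riemannian manifold with boundary \cite{Sc}. Apply it to cut-offs of $u\in\cD_B^r$ on finitely many local quotients. This gives $\|u\|_1^2\lesssim G_B(u)$, so Proposition \ref{reg} applies with $\gamma=1$.
\end{proof}

\section{Hermitian Foliations}
\subsection{Preliminaries of Hermitian foliations}
From now on $Q$ has real rank $2q$ and carries a holonomy invariant integrable complex structure $J$ compatible with the metric. We use unitary frames, so that $K=U(q)$ in the interior and $K=U(q-1)$ over the collar.

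The operator $\db$ and its formal adjoint $\vartheta_B$ satisfy \eqref{collar} and \eqref{green} with $\mathsf n=\db\rho\wedge$. Moreover $\db^2=0$, and $\db+\vartheta_B$ is elliptic on local quotients. Nothing else was used in Lemma \ref{dens} and Proposition \ref{reg}. They therefore hold for
\[
D=\db+\vartheta_B,\qquad\bar G_B(u)=\|\db u\|^2+\|\vartheta_Bu\|^2+\|u\|^2,\qquad\Box_B=\db\db^*+\db^*\db .
\]

\begin{definition}
The \emph{basic estimate holds in} $\cD_B^{r',r}$ if $\int_{\partial M}|u|^2\lesssim\bar G_B(u)$ for all $u\in\cD_B^{r',r}$.
\end{definition}

Put $T=J\nu$ and $\theta=-\dd\rho\circ J$, so that $\theta(T)=1$ and $\dd\theta=2i\partial_B\db\rho$. Fix $x\in\partial M$ and let $\sigma=\dd\theta|_{E_x}$. The Levi form is $e\mapsto\frac12\sigma(e,Je)$. Choose a unitary frame $p=(e_1,\dots,e_q)$ at $x$, with $e_q=\nu$, which diagonalizes it with eigenvalues $\lambda_1,\dots,\lambda_{q-1}$. We use $p$ to identify $Q_x$ with $\C^q$.

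\begin{lemma}\label{slice}
There are a $K_x$-invariant neighbourhood $S$ of $0$ in $Q_x/V_x$, embedded in $W$ so that $\rho|_S$ is the linear function $\dd\rho_x$, and real vector fields $X_e$ on $S$, linear in $e\in Q_x$, with the following properties.
\begin{enumerate}
\item[\rm(1)] Restriction to $S$ identifies basic forms supported near the leaf closure of $x$ with $K_x$-equivariant maps supported near $0$. It preserves the $L^2$, $H^1$ and boundary norms up to equivalence, and $Y_eu=X_eu+O(|u|)$ on $S$.
\item[\rm(2)] $X_e(0)=e\bmod V_x$, $X_e\rho=\dd\rho_x(e)$, and $k_*X_e=X_{ke}$ for $k\in K_x$.
\item[\rm(3)] If $x\in\Sigma$, then $\theta_x$ is defined on $Q_x/V_x$, and
\begin{equation}\label{br}
\theta_x\big([X_e,X_{e'}](0)\big)=-\sigma(e,e')\qquad(e,e'\in E_x).
\end{equation}
In particular $V_x$ is isotropic for $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $o=\beta(p)$. The fibre $\beta^{-1}(o)$ is the closure of the set of holonomy translates of $p$, so the stabilizer of $o$ is $K_x$. In particular $K_x$ fixes the value at $x$ of every basic tensor, and so preserves $E_\pm$ and $E_0$. The set $\beta^{-1}(Ko)$ consists of the frames over the leaf closure of $x$. Hence $e\mapsto Y_e(o)$ induces an equivariant isomorphism $Q_x/V_x\to T_oW/T_o(Ko)$.

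Let $S$ be the product of a slice through $o$ in $W_0$ with an interval in $\rho$. A neighbourhood of $Ko$ is then $K\times_{K_x}S$. Along $S$ we have $TW=TS\oplus\mathfrak k_x^\perp$, and we let $X_e$ be the first component of $Y_e$. This gives (1) and (2).

If $x\in\Sigma$, the linear function $\theta_x$ on $S$ extends to an invariant function $t$ near $Ko$. Regarded as a basic function, it satisfies $\dd t=\theta$ at $x$. The functions $Y_{e'}t$, $e'\in E_x$, are the components of an equivariant map which vanishes at $o$, so they vanish on $Ko$. Therefore $X_eX_{e'}t(0)=Y_eY_{e'}t(o)$. On the frame bundle of a local quotient, $\theta(Y_e)$ and $\theta(Y_{e'})$ vanish identically. It follows that
\[
[Y_e,Y_{e'}]t(o)=\theta([Y_e,Y_{e'}])(p)=-\sigma(e,e'),
\]
which is \eqref{br}. For $e,e'\in V_x$ both fields vanish at $0$, and so does their bracket.
\end{proof}

\subsection{Bochner formula on a slice}
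In this section we carry out the integrations by parts of Morrey, Kohn and H\"ormander (see \cite{FK,Ho}) on $S$. The fields $X_e$ span $TS$ but need not be independent. We extend $e\mapsto X_e$ complex linearly and put $Z_\alpha=(X_{e_\alpha}-iX_{Je_\alpha})/\sqrt2$.

Let $u\in\cD_B^{r',r}$ be supported, as a map on $S$, within a small distance $\delta$ of $0$. Write $u=\sum_{|I|=r}u_I\bar\omega^I$, where $\omega^\alpha$ is the standard unitary coframe and $u_I$ takes values in $\bigwedge^{r',0}Q_x^*$. The boundary condition is that $u_I=0$ on $\{\rho=0\}$ when $q\in I$. We may use any fixed smooth positive density on $S$, and we write $\int_\partial$ for the induced integral over $\{\rho=0\}$. Then $\bar G_B(u)$ is comparable to $G_0(u)+\|u\|^2$, where
\[
G_0(u)=\Big\|\sum_\alpha\bar\omega^\alpha\wedge\bar Z_\alpha u\Big\|^2+\sum_{|I'|=r-1}\Big\|\sum_\alpha Z_\alpha u_{\alpha I'}\Big\|^2 .
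\]
We set
\[
\cE(u)=\sum_{\alpha=1}^q\|\bar Z_\alpha u\|^2+\int_\partial|u|^2+\|u\|^2,\qquad\cR(u)=\delta\,\cE(u)+\cE(u)^{1/2}\|u\|.
\]
The constants below are independent of $\delta$.

\begin{prop}\label{boch}
{\rm(1)} For $e\in E_x$ we have $\|X_eu\|^2\lesssim\cE(u)\lesssim\bar G_B(u)+\int_\partial|u|^2$.

{\rm(2)} If $x\notin\Sigma$, then $\|u\|_1^2\lesssim\bar G_B(u)$.

{\rm(3)} Let $x\in\Sigma$, let $f,g$ be components of $u$, and let $Y$ be a fixed vector field with $Y\rho=0$. Then
\begin{align}
(Yf,g)&=\frac i2\,\theta_x(Y(0))\int_\partial\langle f,g\rangle+O(\cR(u)),\label{b1}\\
\|Z_\alpha f\|^2-\|\bar Z_\alpha f\|^2&=\lambda_\alpha\int_\partial|f|^2+O(\cR(u))\qquad(\alpha<q),\label{b2}
\end{align}
and
\begin{equation}\label{b3}
\sum_I\Big(\sum_{\alpha<q,\ \alpha\notin I}\|\bar Z_\alpha u_I\|^2+\sum_{\alpha<q,\ \alpha\in I}\|Z_\alpha u_I\|^2\Big)\lesssim\bar G_B(u)+\cR(u).
\end{equation}
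\end{prop}
\begin{proof}
We write $\equiv$ for equality up to $O(\cE(u)^{1/2}\|u\|)$. Any vector field can be written as $Y=\sum a_\alpha Z_\alpha+\sum a'_\alpha\bar Z_\alpha$ with smooth coefficients. Integrating the first sum by parts gives
\begin{equation}\label{ibp}
(Yf,g)\equiv\frac1{\sqrt2}\int_\partial a_q\langle f,g\rangle .
\end{equation}
If $\alpha,\beta<q$, or if $g$ vanishes on the boundary, two integrations by parts give
\begin{equation}\label{ibp2}
(Z_\alpha f,Z_\beta g)-(\bar Z_\beta f,\bar Z_\alpha g)\equiv([Z_\alpha,\bar Z_\beta]f,g).
\end{equation}
In the second case the right side is $\equiv0$. By conjugation, the left side is also $\equiv0$ when $f$ vanishes on the boundary. Expanding the squares, we have
\[
G_0(u)=\sum_\alpha\|\bar Z_\alpha u\|^2+\sum_{\alpha,\beta,I'}\big[(Z_\alpha u_{\alpha I'},Z_\beta u_{\beta I'})-(\bar Z_\beta u_{\alpha I'},\bar Z_\alpha u_{\beta I'})\big].
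\]
Since $u_{qI'}$ vanishes on the boundary, it follows that
\begin{equation}\label{mkh}
G_0(u)\equiv\sum_\alpha\|\bar Z_\alpha u\|^2+\sum_{\alpha,\beta<q}\sum_{I'}([Z_\alpha,\bar Z_\beta]u_{\alpha I'},u_{\beta I'}).
\end{equation}
Now (1) follows from \eqref{ibp}, \eqref{ibp2} and \eqref{mkh}.

If $x\notin\Sigma$, the fields $X_e$, $e\in E_x$, span $\ker\dd\rho$ near $0$. With $\bar Z_q$ they span the complexified tangent space. Hence $\|u\|_1^2\lesssim\bar G_B(u)+\int_\partial|u|^2$. As $\int_\partial|u|^2\lesssim\|u\|_1\|u\|$, we obtain (2).

Let $x\in\Sigma$ and $Y\rho=0$. Then $a_q'=-a_q$, and so $\theta_x(Y(0))=-i\sqrt2\,a_q(0)$. Thus \eqref{ibp} gives \eqref{b1}. By \eqref{br}, $\theta_x([Z_\alpha,\bar Z_\beta](0))=-2i\lambda_\alpha\delta_{\alpha\beta}$ for $\alpha,\beta<q$. Inserting this in \eqref{ibp2} gives \eqref{b2}, and inserting it in \eqref{mkh} gives
\[
G_0(u)=\sum_\alpha\|\bar Z_\alpha u\|^2+\sum_I\sum_{\alpha<q,\ \alpha\in I}\lambda_\alpha\int_\partial|u_I|^2+O(\cR(u)).
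\]
Together with \eqref{b2}, this proves \eqref{b3}.
\end{proof}

\subsection{The basic Dolbeault decomposition}
We now show that an estimate on basic forms alone suffices for the decomposition.

\begin{thm}\label{dolb}
Suppose that the basic estimate holds in $\cD_B^{r',r}$. Then \eqref{dec1} and \eqref{dec2} hold, and $\cH_B^{r',r}$ is finite-dimensional and isomorphic to the $r$-th cohomology of $(\Omega_B^{r',\cdot}(\overline M),\db)$. For $u\in\Dom\Box_B$ and all integers $k\ge0$,
\[
\|u\|_{k+1}\lesssim\|\Box_Bu\|_k+\|u\| .
\]
If $\Sigma=\emptyset$, all this holds in every bidegree, with $\|u\|_{k+2}$ on the left.
\end{thm}
\begin{proof}
We use the following consequence of \cite[Theorem 2.4.5]{FK}. If complex vector fields $M_l$ have no common nonzero real characteristic covector, then $\tn v_{1/2}^2\lesssim\sum\|M_lv\|^2+\int_\partial|v|^2+\|v\|^2$ for smooth $v$ supported in a small boundary chart.

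On $W$ this applies to the fields $Y_{e_\alpha}+iY_{Je_\alpha}$ together with the generators of $K$. By Proposition \ref{boch}(1) and partitions of unity, we obtain
\begin{equation}\label{kohn}
\tn u_{1/2}^2\lesssim\bar G_B(u)+\int_{\partial M}|u|^2
\end{equation}
for all $u\in\cD_B^{r',r}$ supported in a thin collar. No hypothesis on the boundary has been used so far. The basic estimate now gives \eqref{sub} with $\gamma=\frac12$. If $\Sigma=\emptyset$, Proposition \ref{boch}(2) gives \eqref{sub} with $\gamma=1$. In both cases we conclude by Proposition \ref{reg}(2).
\end{proof}

\subsection{Geometric characterization of the basic estimate}
This section is devoted to the following theorem.

\begin{thm}\label{char}
For $0\le r',r\le q$, the following are equivalent:
{\rm(i)} $Z^B_{r',r}$ holds on $\partial M$;
{\rm(ii)} the basic estimate holds in $\cD_B^{r',r}$;
{\rm(iii)} $\Dom\Box_B\subset H_{B,1}^{r',r}$.
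\end{thm}

The use of a harmonic oscillator as a model is classical \cite{Ho,FS}. A Taylor approximation by the model is enough to prove that (i) is necessary. It is not enough for sufficiency, because the error contains a derivative in the direction $T$, which the energy does not control. For that we need the normal form in Lemma \ref{nf}(2).

We begin with some linear algebra. Fix $x\in\Sigma$. On $E'=E_+\oplus E_-$, let $J'$ be $J$ on $E_+$ and $-J$ on $E_-$. We give $E'$ the inner product $\sigma(\cdot,J'\cdot)$. Put $V_0=V_x\cap E_0$, and choose $K_x$-invariant complements
\[
V_x=V_0\oplus V_1,\qquad E_0=V_0\oplus N .
\]
Let $\hat V\cong V_1$ be the projection of $V_x$ to $E'$. It is isotropic, hence orthogonal to $J'\hat V$. Let $R$ be the orthogonal complement of $\hat V\oplus J'\hat V$ in $E'$, with the complex structure $J'$. Then
\[
E_x=V_x\oplus\mathcal C,\qquad\mathcal C=J'\hat V\oplus R\oplus N .
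\]
The splitting $Q_x/V_x=\R\nu\oplus\R T\oplus\mathcal C$ gives coordinates $s=(\rho,t,z)$ on $S$, with $z=(y,w,n)\in\mathcal C$. Note that $\sigma(z,z')=\sigma(w,w')$.

Choose a basis $v_k$ of $V_1$ whose projections $\hat v_k$ are orthonormal, and put $v_k'=J'\hat v_k$. Writing $y=\sum y_kv_k'$, we have $\sigma(v_k,z)=y_k$. Choose also a unitary basis $r_j$ of $R$, with complex coordinates $w_j$. Let $b_1,\dots,b_m$ be the list of the vectors $v_k+iv_k'$ and $r_j+iJ'r_j$. Together with $E_0$, they span
\[
\mathfrak p=\{e+iJ'e:e\in E'\}\oplus(E_0\otimes\C).
\]
The fields $X_b$, $b\in\mathfrak p$, are the constant combinations of the $\bar Z_\alpha$ with $\lambda_\alpha\ge0$ and the $Z_\alpha$ with $\lambda_\alpha\le0$. We define the model fields by
\[
X^0_{v+c}=\partial_c+\big(\sigma(v,z)-\tfrac12\sigma(z,c)\big)\partial_t\qquad(v\in V_x,\ c\in\mathcal C).
\]
Replacing $\partial_t$ by $i\tau$ turns the fields $X^0_{b_j}$ into operators $B_j(\tau)$ on $\mathcal C$, namely
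\begin{equation}\label{osc}
i(\partial_{y_k}+\tau y_k)\qquad\text{and}\qquad2\partial_{\bar w_j}+\tfrac12\tau w_j .
\end{equation}

\begin{lemma}\label{model}
Consider the $K_x$-equivariant maps $a\in C_c^\infty(\mathcal C,\Phi_x^{r',r})$, with Lebesgue measure on $\mathcal C$.

{\rm(1)} If \eqref{cond} holds, then $\sum_j\|B_j(\tau)a\|^2\ge2\tau\|a\|^2$ for all such $a$ and all $\tau\in\R$.

{\rm(2)} If \eqref{cond} fails, then for every $\varepsilon>0$ there is such an $a\ne0$ with $\sum_j\|B_j(1)a\|+\|\partial_na\|\le\varepsilon\|a\|$.
\end{lemma}
\begin{proof}
An element $\ell\in A_x$ may be prescribed freely as a $J'$-linear form on $R$ and a real linear form on $N$. Indeed, the condition $\ell|_{V_x}=0$ then determines it on $V_0$ and on $\hat V$, and $J'$-linearity determines it on $J'\hat V$. Hence $\Sym A_x$ is isomorphic, as a representation, to the space of polynomials $h(w,n)$ which are holomorphic in $w$. So \eqref{cond} says that no nonzero polynomial of this kind with values in $\Phi_x^{r',r}$ is equivariant.

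(1) There is nothing to prove for $\tau\le0$. For $\tau>0$, the operators \eqref{osc} commute and satisfy $[B_j,B_k^*]=2\tau\delta_{jk}$. Thus $\sum B_j^*B_j$ is a harmonic oscillator with spectrum in $\{0,2\tau,4\tau,\dots\}$. Its kernel consists of the $L^2$ maps
\[
H(w,n)\,e^{-\tau|y|^2/2-\tau|w|^2/4},\qquad H\text{ holomorphic in }w .
\]
Those with $H=h(w,n)e^{-|n|^2}$, $h$ a polynomial, are dense in the kernel. By averaging and \eqref{cond}, the kernel contains no nonzero equivariant element. The projection of $a$ to the kernel is equivariant, hence zero. This proves (1).

(2) Take an equivariant polynomial $h\ne0$ and an invariant $\chi\in C_c^\infty(\mathcal C)$ equal to $1$ near $0$. Put
\[
a=\chi(\kappa z)\,h(w,\kappa n)\,e^{-|y|^2/2-|w|^2/4}.
\]
The substitution $n'=\kappa n$ shows that $\|B_j(1)a\|$ and $\|\partial_na\|$ are $O(\kappa)\|a\|$ as $\kappa\to0$.
\end{proof}

\begin{lemma}\label{nf}
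{\rm(1)} After adding to $t$ an invariant quadratic form in $z$, we have for all $e\in E_x$
\[
(X_e-X_e^0)z=O(|s|),\qquad(X_e-X_e^0)t=O(|z|^2+|t|+|\rho|).
\]
{\rm(2)} There is another system of $K_x$-equivariant coordinates $(\rho,t,y,w,n)$ centred at $0$, with the same $\rho$ and with $\theta_x(\partial_t(0))=1$, whose model fields have the following property. For $e\in V_1\oplus J'\hat V\oplus R$, the field $X_e^0-X_e$ is a combination of the $X_{e'}$, $e'\in E_x$, with smooth coefficients vanishing at $0$.
\end{lemma}
\begin{proof}
Let $\eta$ be the invariant $1$-form on $S$ with $\eta(X_T)=1$ and $\eta(X_\nu)=\eta(X_c)=0$ for $c\in\mathcal C$. Then $\eta(0)=\theta_x$. For $v\in V_x$ put $\mu_v=\eta(X_v)$. Since $X_v(0)=0$, Cartan's formula and \eqref{br} give, at the origin,
\begin{equation}\label{jets}
\dd\eta(c,c')=\sigma(c,c'),\qquad\mu_v=0,\qquad\dd\mu_v(c)=\sigma(v,c)\qquad(c,c'\in\mathcal C).
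\end{equation}

(1) By \eqref{jets}, the linear part of $\eta|_{\mathcal C}$ is $\frac12\sigma(z,\dd z)$ plus the differential of an invariant quadratic form. Add this form to $t$. Modulo $\dd\rho$ we then have
\[
\eta=\dd t+\tfrac12\sigma(z,\dd z)+O(|s|)\,\dd t+O(|z|^2+|t|+|\rho|)\,\dd z .
\]
For $e=v+c$ we know that $X_ez=c+O(|s|)$, that $X_et=O(|s|)$, and that $\eta(X_e)=\mu_v=\sigma(v,z)+O(|z|^2+|t|+|\rho|)$. This gives (1).

(2) We make three equivariant changes of coordinates. None of them alters $\rho$, the vectors $\partial_y,\partial_w$ at the origin, or the equality $\eta(\partial_t)(0)=1$.

First, we replace $y_k$ by $\mu_{v_k}$. This is allowed by \eqref{jets}.

Second, we apply the Gray--Moser argument (see \cite[\S2.2]{Ge}) on $\{y=0\}$, in the variables $(t,w)$ and with $(\rho,n)$ as parameters. Let $\eta_1$ be the restriction of $\eta$ to the $(t,w)$-spaces, and put
\[
\eta_0=\dd t+\tfrac12\sigma(w,\dd w),\qquad\eta_\lambda=(1-\lambda)\eta_0+\lambda\eta_1\quad(0\le\lambda\le1).
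\]
At the origin all $\eta_\lambda$ agree and $\dd\eta_\lambda|_R=\sigma$, so they are contact forms nearby. Define $\Xi_\lambda\in\ker\eta_\lambda$ by requiring $\Xi_\lambda\lrcorner\,\dd\eta_\lambda=\eta_0-\eta_1$ on $\ker\eta_\lambda$. This field is smooth in all variables, is invariant, and vanishes at the origin. Its time-one flow $\varphi$ is therefore defined near the origin, fixes it, and is equivariant. It satisfies $\varphi^*\eta_1=F\eta_0$, where $F(0)=1$ because $\eta_1-\eta_0$ vanishes at $0$. Hence $\dd\varphi(0)|_R$ is symplectic and commutes with $K_x$. Composing with its inverse, which preserves $\eta_0$, we may assume that it is the identity. We use $\varphi\times{\rm id}_y$ as a new chart. Then
\begin{equation}\label{darb}
\eta(X_e^0)=0\quad\text{on }\{y=0\}\qquad(e\in R).
\end{equation}

Third, put $\Upsilon_k=\partial_{y_k}-\eta(\partial_{y_k})\eta(\partial_t)^{-1}\partial_t$. We use the chart $(s_0,y)\mapsto\exp(\sum y_k\Upsilon_k)s_0$, where $s_0\in\{y=0\}$. This changes only the coordinate $t$, and does not change it on $\{y=0\}$. So \eqref{darb} and $y_k=\mu_{v_k}$ persist. In addition, the functions $a_k=\eta(\partial_{y_k})$ now satisfy $\sum y_ka_k=0$.

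Let $\mathfrak I$ be the ideal of smooth functions $\sum g_ky_k$ with all $g_k(0)=0$. It consists of the functions which vanish on $\{y=0\}$ and whose first $y$-derivatives vanish at $0$. We claim that $\eta(X_e^0-X_e)\in\mathfrak I$ for each $e$ in the statement.
\begin{itemize}
\item For $e=v_k$, this function is $y_k(\eta(\partial_t)-1)$, which lies in $\mathfrak I$.
\item For $e=v_k'$ it is $a_k$. The identity $\sum y_ka_k=0$ shows that $a_k$ vanishes on $\{y=0\}$ and that the matrix $\partial_{y_l}a_k(0)$ is antisymmetric. The matrix is also symmetric, since $\dd\eta(v_l',v_k')=\sigma(v_l',v_k')=0$ at $0$. Hence it is zero.
\item For $e\in R$ it is $\eta(X_e^0)$, which vanishes on $\{y=0\}$ by \eqref{darb}. The field $X_e^0$ commutes with $\partial_{y_k}$ and is tangent to $\{y=0\}$. So at the origin $\partial_{y_k}\eta(X_e^0)=\sigma(v_k',e)+X_e^0a_k=0$.
\end{itemize}
Write accordingly $\eta(X_e^0-X_e)=\sum g_ky_k$. The field $X_e^0-X_e-\sum g_kX_{v_k}$ is annihilated by $\eta$ and $\dd\rho$, and vanishes at $0$. It is therefore a combination of the $X_c$, $c\in\mathcal C$, with coefficients vanishing at $0$.
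\end{proof}

The next two propositions are the local forms of sufficiency and necessity.

\begin{prop}\label{suff}
If $Z^B_{r',r}$ holds at $x$, then $\int_{\partial M}|u|^2\lesssim\bar G_B(u)$ for all $u\in\cD_B^{r',r}$ supported in some fixed neighbourhood of the leaf closure of $x$.
\end{prop}
\begin{proof}
By Proposition \ref{boch}(2) we may assume $x\in\Sigma$. We use the coordinates of Lemma \ref{nf}(2) and their Lebesgue measure.

Suppose that $I$ contains an index with $\lambda_\alpha>0$, or omits an index with $\lambda_\alpha<0$. Then \eqref{b2} and \eqref{b3} give $\int_\partial|u_I|^2\lesssim\bar G_B(u)+\cR(u)$. If $q\in I$, this integral is zero. The remaining components make up the orthogonal projection $f$ of $u$ to $\Phi_x^{r',r}$, which is $K_x$-equivariant. By \eqref{b3}, and by \eqref{b2} for the indices with $\lambda_\alpha=0$,
\[
\|X_bf\|^2\lesssim\bar G_B(u)+\cR(u)\qquad(b\in\mathfrak p).
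\]
Lemma \ref{nf}(2) and Proposition \ref{boch}(1) give $\|(X^0_{b_j}-X_{b_j})f\|^2\lesssim\delta^2\cE(u)$. Now take the Fourier transform in $t$, apply Lemma \ref{model}(1) for each $(\rho,\tau)$, and integrate. We obtain
\[
2(-i\partial_tf,f)\le\sum_j\|X^0_{b_j}f\|^2\lesssim\bar G_B(u)+\cR(u).
\]
By \eqref{b1}, the left side is $\int_\partial|f|^2+O(\cR(u))$. Hence $\int_\partial|u|^2\lesssim\bar G_B(u)+\cR(u)$, and Proposition \ref{boch}(1) gives
\[
\cE(u)\le C\big(\bar G_B(u)+\delta\,\cE(u)+\cE(u)^{1/2}\|u\|\big),
\]
with $C$ independent of $\delta$. For small $\delta$ this implies $\cE(u)\lesssim\bar G_B(u)$.
\end{proof}

\begin{prop}\label{nec}
If $Z^B_{r',r}$ fails at $x$, there are $\tau_k\to\infty$ and $u_k\in\cD_B^{r',r}$, with supports shrinking to the leaf closure of $x$, such that
\begin{equation}\label{quasi}
\|u_k\|=1,\qquad\bar G_B(u_k)=o(\tau_k),\qquad\tau_k^{-1}\int_{\partial M}|u_k|^2\to2 .
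\end{equation}
Moreover, let $\chi$ be a basic cut-off in the collar, equal to $1$ near this leaf closure. If $\|u_k'-u_k\|\to0$, then $\tn{\chi u_k'}_{1/2}^2\gtrsim\tau_k$ for large $k$.
\end{prop}
\begin{proof}
We adapt H\"ormander's test forms \cite{Ho}, using the coordinates of Lemma \ref{nf}(1). Put
\[
\phi=-i\sqrt2\,\bar Z_qt,\qquad\zeta=\phi\rho+it .
\]
These functions are invariant, $\phi(0)=1$, and $\bar Z_q\zeta=\rho\,\bar Z_q\phi$. Choose $\psi\in C_c^\infty(\C)$ with $\psi(0)\ne0$ and $\bar\partial\psi=0$ on $i\R$. For $a$ as in Lemma \ref{model}(2), let
\[
u^\tau=e^{\tau\zeta}\,\psi(\tau^{2/3}\zeta)\,a(\tau^{1/2}z).
\]
For large $\tau$ this is an equivariant map with values in $\Phi_x^{r',r}$, supported near $0$. It therefore defines an element of $\cD_B^{r',r}$. On its support $|z|\lesssim\tau^{-1/2}$ and $|t|+|\rho|\lesssim\tau^{-2/3}$.

Let $X_e^0(1)$ denote $X_e^0$ with $\partial_t$ replaced by $i$. By Lemma \ref{nf}(1), $X_e\zeta=iX_e^0t+O(\tau^{-2/3})$ for $e\in E_x$. Also $\bar Z_qz=O(|s|)$ and $(\bar\partial\psi)(\tau^{2/3}\zeta)=O(\tau^{2/3}|\rho|)$. Differentiating, we find
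\begin{align*}
\tau^{-1/2}X_eu^\tau&=e^{\tau\zeta}\big[\psi(\tau^{2/3}\zeta)\,(X_e^0(1)a)(\tau^{1/2}z)+O(\tau^{-1/6})\big]\qquad(e\in E_x),\\
\tau^{-1/2}\bar Z_qu^\tau&=e^{\tau\zeta}\,O\big(\tau^{-1/6}(1+\tau|\rho|)\big),\\
\tau^{-1}X_Tu^\tau-iu^\tau&=e^{\tau\zeta}\,O(\tau^{-1/3}).
\end{align*}
In the variables $(\rho',t',z')=(\tau\rho,\tau^{2/3}t,\tau^{1/2}z)$, the function $|u^\tau|^2$ tends to $e^{2\rho'}|\psi(it')|^2|a(z')|^2$. On the support $(t',z')$ stays bounded and $|e^{\tau\zeta}|^2\le e^{\rho'}$, so dominated convergence applies. It gives
\[
\int_{\partial M}|u^\tau|^2=(2+o(1))\,\tau\|u^\tau\|^2,\qquad\|Y_Tu^\tau-i\tau u^\tau\|=o(\tau)\|u^\tau\| .
\]
On maps with values in $\Phi_x^{r',r}$, the form $G_0$ involves only $\bar Z_q$ and the fields $X_b$, $b\in\mathfrak p$. The space $\mathfrak p$ is spanned by the $b_j$, $N$ and $V_0$, and $X_v^0=0$ for $v\in V_0$. Consequently
\[
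\limsup_{\tau\to\infty}\frac{\bar G_B(u^\tau)}{\tau\|u^\tau\|^2}\le C\varepsilon^2,
\]
with $C$ independent of $a$. Letting $\varepsilon\to0$ along a diagonal sequence and normalizing, we get \eqref{quasi} together with $\|Y_Tu_k-i\tau_ku_k\|=o(\tau_k)$.

For the last assertion, note that $\|\chi u_k'-u_k\|\to0$ and that $Y_T$ is tangential. Hence
\[
\tau_k\lesssim|(\chi u_k',Y_Tu_k)|\lesssim\tn{\chi u_k'}_{1/2}\,\tn{u_k}_{1/2}.
\]
Since $\tn{u_k}_{1/2}^2\lesssim\tau_k$ by \eqref{kohn} and \eqref{quasi}, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Proposition \ref{suff} and a basic partition of unity show that (i) implies (ii). By Theorem \ref{dolb}, (ii) implies (iii).

Assume (iii), and let $\chi(\rho)$ be a cut-off in the collar, equal to $1$ near $\partial M$. By the closed graph theorem, multiplication by $\chi$ is bounded from $\Dom(\Box_B+{\rm Id})$ to $\Dom\Lambda$. It is also bounded on $L^2$. By interpolation it is bounded between the domains of the square roots, that is, $\tn{\chi u}_{1/2}^2\lesssim\bar G_B(u)$. If (i) failed, this would contradict Proposition \ref{nec} with $u_k'=u_k$.
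\end{proof}

\subsection{A converse theorem and examples}
In this last section we show that the decomposition itself forces our condition when the Levi form is nondegenerate. We then compare the condition with $Z_r$.

\begin{thm}\label{conv}
Suppose that \eqref{dec1} holds and $\dim\cH_B^{r',r}<\infty$. Then $Z^B_{r',r}$ holds at every boundary point where the Levi form is nondegenerate. In particular, if the Levi form is nondegenerate on $\Sigma$, this hypothesis is equivalent to each condition of Theorem \ref{char}.
\end{thm}
\begin{proof}
Suppose that $Z^B_{r',r}$ fails at a nondegenerate point $x$. Then $q_-=r$ and $\Phi_x^{r',r\pm1}=0$. By Proposition \ref{suff} and \eqref{kohn}, the estimate \eqref{sub} holds with $\gamma=\frac12$ in bidegrees $(r',r\pm1)$, near the leaf closure of $x$. For a suitable basic cut-off $\chi$ equal to $1$ near this leaf closure, \eqref{loc} with $s=\frac12$ gives
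\begin{equation}\label{adj}
\tn{\chi Dv}_{1/2}\lesssim\|\Box_Bv\|+\|v\|
\end{equation}
for all $v\in\Dom\Box_B$ of these bidegrees.

By \eqref{dec1}, $\Box_B$ has closed range in bidegree $(r',r)$, so the Neumann operator $N_B$ is bounded there. For $u\in\cD_B^{r',r}$ put $v_-=\db^*N_Bu$ and $v_+=\db N_Bu$. Then $\|v_\pm\|\lesssim\|u\|$, $\db^*v_-=0$, $\db v_+=0$, and
\[
u-P_Bu=\db v_-+\db^*v_+=Dv_-+Dv_+ .
\]
This identity shows that $\db v_-\in\Dom\db^*$ and $\db^*v_+\in\Dom\db$. Hence $v_\pm\in\Dom\Box_B$, with $\Box_Bv_-=\vartheta_Bu$ and $\Box_Bv_+=\db u$. By \eqref{adj},
\[
\tn{\chi(u-P_Bu)}_{1/2}^2\lesssim\bar G_B(u).
\]
The forms $u_k$ of Proposition \ref{nec} tend weakly to zero, because their supports shrink to a null set. Since $P_B$ has finite rank, $\|P_Bu_k\|\to0$. The last estimate thus contradicts that proposition with $u_k'=u_k-P_Bu_k$. The final assertion follows from Theorems \ref{dolb} and \ref{char}.
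\end{proof}

\begin{remark}
Nondegeneracy cannot be omitted from Theorem \ref{conv}. On a smooth bounded pseudoconvex domain in $\C^q$, foliated by points, \eqref{dec1} holds for $r=1$ with trivial harmonic space \cite{Ho}, while $Z_1$ fails at the weakly pseudoconvex points. For degenerate Levi forms we characterize the basic estimate and the gain of one derivative, but not the closed range property.
\end{remark}

\begin{remark}
Our results include compact group actions. Let a compact Lie group $G$ act by holomorphic isometries on a Hermitian manifold, preserving a smooth relatively compact domain $\Omega$. Suspend a homomorphism from a surface group onto a dense subgroup of $G$. The basic forms of the suspension are the $G$-invariant forms on $\overline\Omega$. The set $\Sigma$ corresponds to the zero level of the moment map on $\partial\Omega$, the space $V_x$ is tangent to the orbit, and $K_x$ is the linear isotropy group. So Theorems \ref{I1} and \ref{I2} apply to the invariant $\bar\partial$-Neumann problem without the freeness, regularity and definiteness assumptions of \cite{HHLS}.
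\end{remark}

\begin{example}\label{ex}
For $0\le r\le q-1$, consider the domain
\[
\Omega=\Big\{[\xi]\in\C P^q:\ \sum_{j>r}|\xi_j|^2<\sum_{j\le r}|\xi_j|^2\Big\}
\]
with the Fubini--Study metric. Its Levi form has $r$ negative and $q-1-r$ positive eigenvalues, so $Z_r$ fails at every boundary point. Fix $1\le k\le q-r$, and multiply the last $k$ homogeneous coordinates by $e^{2\pi i\lambda}$ with $\lambda$ irrational. Let $\overline M$ be the mapping torus of this map of $\overline\Omega$, foliated by the suspension flow. The holonomy is dense in a circle. On the boundary, the value of $\theta$ on the generator of the circle is a positive multiple of $\sum_{j>q-k}|\xi_j|^2$.

(a) If $k=q-r$, then $\Sigma=\emptyset$. The decomposition holds in every bidegree, with a gain of two derivatives.

(b) If $k<q-r$, then $\Sigma$ is the nonempty set where the last $k$ coordinates vanish. At its points $V_x=0$ and $K_x=S^1$. The circle acts by scalars on a $k$-dimensional subspace of $E_+$, and trivially on the orthogonal complement in $Q_x$. Give weight $1$ to the complex linear forms on this subspace. Then $A_x$ has only the weights $0$ and $1$, and $\bigwedge^{0,r}E_-^*$ has weight $0$. The lowest weight of $\bigwedge^{r',0}Q_x^*$ is $\max(0,r'-q+k)$. Hence \eqref{cond} holds if and only if $r'>q-k$. By Theorem \ref{conv}, the decomposition \eqref{dec1} holds with finite-dimensional harmonic space if and only if $r'>q-k$.
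\end{example}

\begin{remark}
These foliations are oriented and have geodesic leaves, so they satisfy all the hypotheses of \cite[Theorem 3.2.2]{JY} except the one equivalent to $Z_r$. They also show that the equivalence between $Z_r$ and the basic estimate must be read for the space $\cD_Q$ of all transverse forms, as in \cite[Theorem 3.3.1]{JY}. It does not hold for the space $\cD_B$, which is the one written in the introduction of that paper.
\end{remark}

\end{document}
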